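# The dimensions of Gibbs measures with infinite Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give formulas for the Hausdorff and packing dimensions of every Gibbs measure with infinite Lyapunov exponent, for every countable full-branch system with bounded distortion. For Gauss-like maps we show that the Hausdorff dimension is always zero, even under a weak one-sided mixing condition. This removes the regularity hypotheses from a theorem of Pérez. We also show that the pairs $(\dim_H\mu,\dim_P\mu)$ attained by ergodic measures of infinite entropy for the Gauss map are exactly the pairs $0\le a\le b\le 1/2$. This answers questions of Pérez.

## 1. Introduction

### 1.1 Known results

Let $T$ be an expanding interval map with countably many full branches, of lengths $r_k$. Let $\mu$ be an ergodic measure giving the branches masses $p_k$. If $-\sum p_k\log p_k$ or the Lyapunov exponent $\lambda_\mu$ is finite, then $\dim_H\mu=h_\mu/\lambda_\mu$. This is the Volume Lemma of Mauldin and Urbański [MU2], which extends work of Kinney and Pitcher [KP].

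Much less is known when both quantities are infinite. For the Gauss map, the bound $\dim_H\mu\le 1/2$ goes back to Kifer, Peres and Weiss [KPW]. Fishman, Simmons and Urbański [FSU] constructed an invariant measure carried by the Liouville numbers. The strongest result I know of is the following.

**Theorem (Pérez [P]).** *Let $T$ be a Gauss-like map and $\mu$ a Gibbs measure of infinite entropy. Suppose that $p_{k+1}/p_k$ is bounded away from $0$ and $\infty$, and that $s=\lim \log p_k/\log r_k$ exists. Then almost everywhere the lower local dimension of $\mu$ is $0$, and the upper local dimension and the symbolic dimension equal $s$.*

For the Gauss map these hypotheses force $p_k=k^{-1+o(1)}$ and $s=1/2$. Pérez asks whether an ergodic measure of infinite entropy for a Gauss-like map can have positive Hausdorff dimension. He also asks what can be said about the symbolic and Hausdorff dimensions when $\mu$ is merely ergodic [P, Questions 1–3].

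### 1.2 Setting

Let $X\subset\mathbb R^d$ be compact, of diameter $1$. A *system* is a family of maps $\phi_k:X\to X$, $k\in\mathbb N=\{1,2,\dots\}$, with numbers $r_k\in(0,1)$ and constants $D,N\geq1$ such that:

- **(G1)** $D^{-1}r_k|x-y|\le|\phi_k(x)-\phi_k(y)|\le Dr_k|x-y|$ for all $x,y\in X$.
- **(G2)** For every $\rho>0$, a set of diameter at most $\rho$ meets $\phi_k(X)$ for at most $N$ indices $k$ with $r_k\ge\rho$.

The main examples are *full-branch interval maps* with bounded distortion, such as the EMR maps of [P]. There $X=[0,1]$, the $\phi_k$ are the inverse branches, the intervals $I_k=\phi_k(X)$ have disjoint interiors, $r_k=|I_k|$, and $N=3$. The conformal iterated function systems of [MU1] are also examples.

Put $v_k=\log(1/r_k)$ and $\theta=\inf\{\beta:\sum r_k^\beta<\infty\}$. By (G2), $\theta\le d$ and $\inf v_k>0$.

We call a full-branch interval map *Gauss-like* if $\sum r_k=1$, each $I_{k+1}$ lies to the left of $I_k$, the sequence $r_k$ is nonincreasing, and $\theta<1$. This includes the Gauss-like maps of [P]. We call it *regular* if moreover $r_k=k^{-\alpha+o(1)}$ for some $\alpha>1$, so that $\theta=1/\alpha$. The Gauss and Lüroth maps are regular with $\theta=1/2$.

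Let $\sigma$ be the shift on $\Omega=\mathbb N^{\mathbb N}$, and let $\mathcal F_n$ be the $\sigma$-algebra generated by the digits $\omega_1,\dots,\omega_n$. **Throughout, $P$ is an ergodic $\sigma$-invariant probability measure whose weights $p_k=P[k]$ satisfy**
$$\sum_k p_kv_k=\infty. \tag{1}$$
This says that the Lyapunov exponent is infinite. It follows from infinite entropy, because $-\sum p_k\log p_k\le(d+1)\sum p_kv_k+\log\sum r_k^{d+1}$.

Write $V_n=v_{\omega_n}$ and $S_n=V_1+\dots+V_n$, with $S_0=0$. By the ergodic theorem, $S_n/n\to\infty$ almost surely. The set $\phi_{\omega_1}\circ\dots\circ\phi_{\omega_n}(X)$ has diameter $e^{-S_n+O(n)}$, so it shrinks to a point $\pi(\omega)$ whenever $S_n/n\to\infty$. Let $\mu=\pi_*P$.

The lower and upper *local dimensions* $\underline d(x),\overline d(x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. Their essential suprema are $\dim_H\mu$ and $\dim_P\mu$ [F, Chapter 10]. The lower and upper *symbolic dimensions* $\underline\delta,\overline\delta$ are the lower and upper limits of $-\log P[\omega_1\dots\omega_n]/S_n$. All four are almost surely constant (Proposition 2.1). So every statement below about $\dim_H\mu$ and $\dim_P\mu$ also gives the local dimensions almost everywhere.

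We call $P$ *Gibbs* if there is $C\ge1$ such that, for all finite words $w,w'$,
$$C^{-1}P[w]P[w']\le P[ww']\le CP[w]P[w']. \tag{2}$$
Every Gibbs measure in the usual sense, which is the sense of [P], satisfies (2).

### 1.3 New results

Fix any points $z_k\in\phi_k(X)$. Define
$$A(k,s)=\{l:\ v_l>s,\ |z_l-z_k|\le e^{-s}\}\quad(0\le s<v_k),\qquad A(k,v_k)=\{k\}.$$
For $p_k>0$ let
$$h_k(s)=-\log\sum_{l\in A(k,s)}p_l .$$
This function is nondecreasing, with $h_k(0)=0$ and $h_k(v_k)=U_k:=\log(1/p_k)$. For $\gamma\ge0$ put
$$W^+_\gamma(k)=\sup_{0\le s\le v_k}\big(h_k(s)-\gamma s\big),\qquad W^-_\gamma(k)=\sup_{0\le s\le v_k}\big(\gamma s-h_k(s)\big).$$
Finally, let
$$m(x)=\sum_kp_k\min(v_k,x),\qquad u(x)=\frac{x}{m(x)},\qquad u(0)=1.$$
Terms with $p_k=0$ are omitted from sums.

**Theorem A.** *For every system and every Gibbs measure satisfying (1),*
$$\dim_H\mu=\sup\Big\{\gamma\ge0:\sum_kp_k\,u\big(W^-_\gamma(k)\big)<\infty\Big\},$$
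$$\dim_P\mu=\inf\Big\{\gamma\ge0:\sum_kp_k\,u\big(W^+_\gamma(k)\big)<\infty\Big\}.$$
*The same formulas give $\underline\delta$ and $\overline\delta$ if $W^-_\gamma(k)$ is replaced by $(\gamma v_k-U_k)^+$ and $W^+_\gamma(k)$ by $(U_k-\gamma v_k)^+$.*

For Gibbs measures this covers the whole case left open by the Volume Lemma. The dimensions depend only on the first-level data $(p_k,r_k,z_k)$.

For a general ergodic $P$, put
$$\kappa=\limsup_{n\to\infty}V_{n+1}/S_n\in[0,\infty].$$
This is shift-invariant, hence almost surely constant. We also use the following condition.

- **(M)** There are $g\in\mathbb N$ and $\eta\in(0,1)$ such that $P(E\cap\{\omega_{n+g}=k\})\ge\eta p_k$ for all $n,k$ and all $E\in\mathcal F_n$ with $P(E)\ge1-\eta$.

Gibbs measures satisfy (M) with $g=1$ and $\eta=1/(2C)$. The condition also holds for every $\psi$-mixing measure, and for every measure whose time reversal is $\varphi$-mixing.

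**Theorem B.** *Let $T$ be Gauss-like and let $P$ be any ergodic measure satisfying (1).*

1. *We have $\dim_H\mu\le\underline\delta\le\overline\delta\le\dim_P\mu\le\theta$, and*
$$\dim_H\mu\le\frac{\overline\delta}{1+(1-\theta)\kappa}.$$
2. *If (M) holds, then $\kappa=\infty$ and $\dim_H\mu=0$.*
3. *$\dim_H\mu=\dim_P\mu>0$ if and only if $\kappa=0$ and $\underline\delta=\overline\delta>0$.*

For the Gauss map, $2+\kappa$ is the irrationality exponent of $\mu$-almost every point. Hence *every* Gibbs measure with infinite Lyapunov exponent is carried by the Liouville numbers.

Theorems A and B contain Pérez's theorem. Let $P$ be Gibbs and put $s=\liminf U_k/v_k$. For $\gamma<s$ the sequence $(\gamma v_k-U_k)^+$ is bounded, so $\underline\delta\ge s$. The single hypothesis $s\ge\theta$ therefore gives
$$\dim_H\mu=0,\qquad \underline\delta=\overline\delta=\dim_P\mu=s=\theta.$$
If all $p_k>0$ and $U_k/v_k$ converges, then $s\ge\theta$ because $\sum p_k<\infty$. The hypothesis also holds whenever $T$ is regular and $p_k$ is nonincreasing, since then $p_k\le1/k$.

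**Theorem C.** *Let $T$ be a regular Gauss-like map and let $0\le a\le b\le\theta$.*

1. *There is a mixing Markov measure of infinite entropy with $\dim_H\mu=a$ and $\dim_P\mu=b$. If $a<b$, it can be chosen to satisfy Doeblin's condition, and so to be exponentially $\varphi$-mixing.*
2. *There is a Bernoulli measure of infinite entropy, with all $p_k>0$, such that $\underline\delta=a$ and $\overline\delta=\dim_P\mu=b$.*

Thus Pérez's Question 1 has a positive answer. The Gauss map even has an exact dimensional ergodic measure of infinite entropy and dimension $1/2$. As for Questions 2 and 3, Theorems B and C determine exactly the possible pairs $(\underline\delta,\overline\delta)$ and the possible pairs $(\dim_H\mu,\dim_P\mu)$ for regular maps.

**Sources of the methods.** The function $u$ comes from the work of Kesten [K] and Erickson [E] on random walks with infinite mean; see also Pruitt [Pr]. Aaronson, Thaler and Zweimüller [ATZ, Theorem 4] compared one term with the preceding sum for continued-fraction mixing processes. Section 3 proves the two variants needed here. The choice of scale in Section 5 is the one used in [P]. Renewal chains like those in Section 6 are a known source of nonintegrable stationary sequences with slow growth [T], [ATZ].

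## 2. From balls to symbolic neighbourhoods

For $t\ge0$, define $n=n(t)$ by $S_n\le t<S_{n+1}$, and put $s=t-S_n$. Let
$$\mathcal N_t(\omega)=\bigcup_{l\in A(\omega_{n+1},s)}[\omega_1\dots\omega_n\,l],\qquad G(t)=G_\omega(t)=-\log P(\mathcal N_t(\omega)).$$
The sets $\mathcal N_t(\omega)$ decrease in $t$, and $\mathcal N_{S_n}(\omega)=[\omega_1\dots\omega_n]$. Almost surely $n(t)=o(t)$.

**Proposition 2.1.** *For every system, almost surely*
$$\underline d(\pi\omega)=\liminf_{t\to\infty}\frac{G(t)}t,\qquad\overline d(\pi\omega)=\limsup_{t\to\infty}\frac{G(t)}t .$$
*These two quantities and $\underline\delta,\overline\delta$ are almost surely constant, and*
$$\dim_H\mu\le\underline\delta\le\overline\delta\le\dim_P\mu\le\overline{\dim}_B\{z_k:k\in\mathbb N\}.$$

*Proof.* **Step 1: lower bound for the mass of balls.** Let $\omega'\in\mathcal N_t(\omega)$. The points $\pi\sigma^n\omega$ and $\pi\sigma^n\omega'$ are within $(2D+1)e^{-s}$ of each other. So $|\pi\omega-\pi\omega'|\le(2D+1)D^ne^{-t}$. Since $n=o(t)$, for each $\varepsilon\in(0,1)$ and all large $t$,
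$$\mu\big(B(\pi\omega,e^{-(1-\varepsilon)t})\big)\ge e^{-G(t)}. \tag{3}$$

**Step 2: cells.** For each $s\ge0$ fix a grid $\mathcal Q_s$ of half-open cubes of diameter $e^{-s}$. Let $w$ be a word of length $n\ge0$ with $s:=t-\sum_iv_{w_i}\ge0$, and let $Q\in\mathcal Q_s$. If the set
$$\bigcup\{[wl]:\ v_l>s,\ z_l\in Q\}$$
is nonempty, call it a *$t$-cell of depth $n$*. The $t$-cells partition $\Omega$. The one containing $\omega$ has depth $n(t)$ and lies in $\mathcal N_t(\omega)$.

We claim that there is $K\ge1$ such that any set $E$ of diameter at most $e^{-t}$ meets the $\pi$-images of at most $K^{n+1}$ $t$-cells of depth $n$.

For $n=0$, if $E$ meets $\phi_l(X)$ and $v_l>t$, then $z_l$ is within $De^{-t}$ of $E$. This leaves boundedly many cubes $Q$.

For $n\ge1$, a $t$-cell of depth $n$ has the form $[k]\cap\sigma^{-1}\Gamma$, where $v_k\le t$ and $\Gamma$ is a $(t-v_k)$-cell of depth $n-1$. By (G2) there are at most $N$ possible values of $k$. For each of them, $\pi(\Gamma)$ must meet $\phi_k^{-1}(E)$. By (G1), that set is covered by boundedly many sets of diameter at most $e^{-(t-v_k)}$. The claim follows by induction.

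**Step 3: upper bound for the mass of balls.** Fix $\varepsilon>0$ and let $j\in\mathbb N$. For $Q\in\mathcal Q_j$, let $Q^*$ be its closed $e^{-j}$-neighbourhood. Then $\sum_Q\mu(Q^*)$ is bounded independently of $j$.

Consider pairs $(\Gamma,Q)$ in which $\Gamma$ is a $j$-cell of depth at most $\varepsilon j$ and $Q\in\mathcal Q_j$ meets $\pi(\Gamma)$. Call the pair *bad* if $P(\Gamma)\le j^{-3}K^{-\varepsilon j}\mu(Q^*)$. By Step 2, the sum of $P(\Gamma)$ over bad pairs is at most
$$(\varepsilon j+1)Kj^{-3}\sum_Q\mu(Q^*)=O(j^{-2}).$$
By the Borel–Cantelli lemma and $n(j)=o(j)$, almost surely for all large $j$,
$$\mu\big(B(\pi\omega,e^{-j})\big)\le j^3K^{\varepsilon j}e^{-G(j)}. \tag{4}$$
Both $G$ and the mass of a ball are monotone. Letting $\varepsilon\to0$ in (3) and (4) therefore proves the formulas for $\underline d$ and $\overline d$.

The numbers $\underline\delta,\overline\delta$ are the lower and upper limits of $G(t)/t$ along $t=S_n$. Hence $\underline d\le\underline\delta\le\overline\delta\le\overline d$.

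**Step 4: constancy.** For $t\ge V_1$ we have $\mathcal N_t(\omega)\subset\sigma^{-1}\mathcal N_{t-V_1}(\sigma\omega)$. Thus $G_\omega(t)\ge G_{\sigma\omega}(t-V_1)$. Each of the four limits $f$ therefore satisfies $f\ge f\circ\sigma$. By ergodicity, it is almost surely constant.

**Step 5: the box dimension bound.** Let $\beta>\beta'>\overline{\dim}_B\{z_k\}$. The set $\{z_k\}$ meets at most $K'e^{\beta's}$ cubes of $\mathcal Q_s$, for some constant $K'$. By (G2), $\#\{k:v_k\le s\}\le NK'e^{\beta's}$. So $Z:=\sum r_k^\beta<\infty$.

The number of $j$-cells of depth $n$ is at most
$$\sum_{|w|=n}K'e^{\beta(j-\sum_iv_{w_i})}=K'e^{\beta j}Z^n.$$
So the $j$-cells of depth at most $\varepsilon j$ and mass at most $j^{-3}e^{-\beta j}(1+Z)^{-\varepsilon j}$ have total mass $O(j^{-2})$. By Borel–Cantelli, $\limsup G(t)/t\le\beta+\varepsilon\log(1+Z)$. Let $\varepsilon\to0$, and then let $\beta$ decrease to $\overline{\dim}_B\{z_k\}$. ∎

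## 3. Sums with infinite mean

This section uses no geometry. It needs only an ergodic $P$ and numbers $v_k$ with $\inf v_k>0$ that satisfy (1). For a function $L:\mathbb N\to[0,\infty)$, write $L_n=L(\omega_n)$ and $\mathbb EL=\sum p_kL(k)$.

The functions $m$ and $u$ are continuous, nondecreasing and unbounded. Also $u(cx)\le cu(x)$ for $c\ge1$. Let
$$\mathcal L=\{L:\mathbb N\to[0,\infty)\ :\ \mathbb E\,u(L)<\infty\}.$$
This class contains all integrable $L$. It is closed under positive multiples and under passing to smaller functions.

We have $\min(L,y)/m(y)\le u(L)$ for all $y>0$. Dominated convergence therefore gives
$$\mathbb E\min(L,y)=o(m(y))\quad\text{as }y\to\infty,\qquad\text{for every }L\in\mathcal L. \tag{5}$$
In particular,
$$v\notin\mathcal L. \tag{6}$$

**Lemma 3.1.** *If (M) holds and $L\notin\mathcal L$, then $\limsup L_{n+g}/S_n=\infty$ almost surely.*

*Proof.* Fix $c>0$ and choose $t_n$ with $u(t_n)=2n/\eta$. As in [ATZ], consider the events
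$$B_n=\{L_{n+g}>ct_n\},\qquad C_n=\{S_n<t_n\},\qquad A_n=B_n\cap C_n.$$
We have $P(B_n)\ge P\big(u(L_1/c)>2n/\eta\big)$ and $\mathbb Eu(L/c)=\infty$. Hence $\sum P(B_n)=\infty$. By Markov's inequality,
$$P(C_n^c)\le P\Big(\sum_{i\le n}\min(V_i,t_n)\ge t_n\Big)\le\frac{n}{u(t_n)}=\frac\eta2.$$

Suppose that $P(\bigcup_{n\ge n_0}A_n)\le\eta/2$ for some $n_0$. For $n\ge n_0$, let $E_n$ be the event that no $A_i$ with $n_0\le i\le n-g$ occurs. Then $C_n\cap E_n$ lies in $\mathcal F_n$ and has probability at least $1-\eta$. By (M),
$$\sum_{n\ge n_0}P(A_n\cap E_n)\ge\eta\sum_{n\ge n_0}P(B_n)=\infty.$$
But no point lies in more than $g$ of the sets $A_n\cap E_n$, a contradiction.

Thus, with probability at least $\eta/2$, infinitely many $A_n$ occur, and then $\limsup L_{n+g}/S_n\ge c$. This upper limit is shift-invariant, so the inequality holds almost surely. Since $c$ was arbitrary, the lemma follows. ∎

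**Lemma 3.2.** *If $P$ is Gibbs and $L\in\mathcal L$, then $(L_1+\dots+L_{n+1})/S_n\to0$ almost surely.*

*Proof.* By (2), for every $f:\mathbb N\to[0,\infty)$,
$$C^{-1}\mathbb Ef\le\mathbb E\big(f(\omega_{n+1})\mid\mathcal F_n\big)\le C\,\mathbb Ef. \tag{7}$$
Let $\tau_x=\min\{n:S_n>x\}$, which is a bounded stopping time. We have $\sum_{i\le\tau_x}\min(V_i,x)\le2x$ and $\{i\le\tau_x\}\in\mathcal F_{i-1}$. Taking expectations and using (7) gives
$$\sum_{n\ge0}P(S_n\le x)=\mathbb E\tau_x\le2Cu(x). \tag{8}$$

Fix $\varepsilon\in(0,1)$. By (7) and (8),
$$\sum_nP(L_{n+1}\ge\varepsilon S_n)\le2C^2\,\mathbb Eu(L/\varepsilon)<\infty.$$
As this holds for every $\varepsilon$,
$$L_{n+1}/S_n\to0\quad\text{almost surely.} \tag{9}$$

Now fix $x\ge1$ and put $L'=L\mathbf 1_{\{L\le x\}}$. Define
$$Y_0=0,\qquad Y_{n+1}=(Y_n-\varepsilon V_{n+1})^++L'_{n+1}.$$
Then $Y_n\ge\sum_{i\le n}L'_i-\varepsilon S_n$.

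Write $y=Y_n$ and $q=\min(\varepsilon V_{n+1},y)$, so that $Y_{n+1}=y-q+L'_{n+1}$. We have $(y-q)^2\le y^2-yq$ and $yL'\le y\min(L,y)+L'^2$. Therefore
$$Y_{n+1}^2\le y^2-y\min(\varepsilon V_{n+1},y)+2y\min(L_{n+1},y)+3(L'_{n+1})^2.$$
By (7), the two middle terms have conditional expectation at most
$$y\big(-\varepsilon C^{-1}m(y)+2C\,\mathbb E\min(L,y)\big).$$
This expression is at most $2Cy^2$, and by (5) it is negative for large $y$. So it is bounded above by a constant $K$ independent of $x$ and $y$. Hence
$$\mathbb E(Y_{n+1}^2\mid\mathcal F_n)\le Y_n^2+K+3C\,\mathbb E(L^2\mathbf 1_{\{L\le x\}}).$$
Stop at $\tau_x$ or at the first time $Y_n\ge\varepsilon x$, whichever comes first. Using (8), we obtain
$$P\Big(\max_{n\le\tau_x}Y_n\ge\varepsilon x\Big)\le\frac{2C}{\varepsilon^2}\cdot\frac{K+3C\,\mathbb E(L^2\mathbf 1_{\{L\le x\}})}{x\,m(x)}.$$
The right side is summable over $x=2^j$, $j\ge0$, because
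$$\sum_{j:\,2^j\ge L}\frac{L^2}{2^jm(2^j)}\le2u(L).$$

So, almost surely, $\max_{n\le\tau_x}Y_n<\varepsilon x$ for all large $x=2^j$. By (9), for all large $x$ we also have $L_i=L'_i$ for every $i\le\tau_x$. Given a large $n$, choose $x=2^j$ with $x/2<S_n\le x$. Then $n<\tau_x$, and
$$L_1+\dots+L_n\le\varepsilon S_n+\varepsilon x\le3\varepsilon S_n.$$
Since $\varepsilon$ was arbitrary, this and (9) prove the lemma. ∎

## 4. Proof of Theorem A

By (2), uniformly in $n$ and $0\le s\le V_{n+1}$,
$$G(S_n+s)=G(S_n)+h_{\omega_{n+1}}(s)+O(1). \tag{10}$$
Iterating gives, for $t=S_n+s$,
$$G(t)-\gamma t=\sum_{i\le n}\big(h_{\omega_i}(V_i)-\gamma V_i\big)+\big(h_{\omega_{n+1}}(s)-\gamma s\big)+O(n).$$
Therefore
$$-\sum_{i\le n+1}W^-_\gamma(\omega_i)-O(n)\le G(t)-\gamma t\le\sum_{i\le n+1}W^+_\gamma(\omega_i)+O(n).$$
Recall that $n=o(S_n)$ and $S_n\le t$. Lemma 3.2 and Proposition 2.1 now give
$$W^+_\gamma\in\mathcal L\ \Rightarrow\ \dim_P\mu\le\gamma,\qquad W^-_\gamma\in\mathcal L\ \Rightarrow\ \dim_H\mu\ge\gamma.$$

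For the converses, Proposition 2.1 gives $\overline\delta\le d$, so $G(S_n)=O(S_n)$. By (10),
$$G(t)-\gamma t=h_{\omega_{n+1}}(s)-\gamma s+O(S_n),$$
uniformly in $s\in[0,V_{n+1}]$.

Suppose $W^+_\gamma\notin\mathcal L$. By Lemma 3.1 with $g=1$, the ratio $W^+_\gamma(\omega_{n+1})/S_n$ is almost surely unbounded. Choosing $s$ to nearly attain the supremum in $W_\gamma^+(\omega_{n+1})$, we find arbitrarily large $t$ with $G(t)>\gamma t$. In the same way, if $W^-_\gamma\notin\mathcal L$, there are arbitrarily large $t$ with $G(t)<\gamma t$. Thus
$$W^+_\gamma\notin\mathcal L\ \Rightarrow\ \dim_P\mu\ge\gamma,\qquad W^-_\gamma\notin\mathcal L\ \Rightarrow\ \dim_H\mu\le\gamma.$$
The four implications prove the two formulas.

For the symbolic dimensions, run the same argument with $s$ restricted to $\{0,V_{n+1}\}$. The suprema defining $W^+_\gamma(k)$ and $W^-_\gamma(k)$ then become $(U_k-\gamma v_k)^+$ and $(\gamma v_k-U_k)^+$. ∎

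Under Pérez's hypotheses the packing and symbolic dimensions agree. In general they do not, so the intermediate scales $0<s<v_k$ in Theorem A are needed.

**Example 4.1.** Take the Gauss map with independent digits that are perfect squares, and $p_{k^2}=c/(k\log^2(k+1))$. Then (1) holds and $U_{k^2}/v_{k^2}\to1/4$. So $\underline\delta=\overline\delta=1/4$.

The branches with square index form a system. We may take $z_{k^2}=k^{-2}$, and these points form a set of box dimension $1/3$. By Proposition 2.1, $\dim_P\mu\le1/3$.

The point $k^{-2}$ is at distance at least a constant times $k^{-3}$ from the others. So $h_{k^2}(s)=U_{k^2}$ for some $s=3\log k+O(1)$. Hence $W^+_\gamma(k^2)\ge(1-3\gamma-o(1))\log k$. By (6), $W^+_\gamma\notin\mathcal L$ for $\gamma<1/3$. Together with Theorem B, this gives
$$\dim_H\mu=0,\qquad\underline\delta=\overline\delta=\tfrac14,\qquad\dim_P\mu=\tfrac13.$$

## 5. Proof of Theorem B

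For a Gauss-like map, $I_k=[R_{k+1},R_k]$, where $R_k=\sum_{l\ge k}r_l$. In this section and the next we take $z_k=R_{k+1}$.

**Part 1.** Let $\theta<\beta<1$ and $Z=\sum r_k^\beta\ge1$. The $\rho$-neighbourhood of $\{z_k\}$ has length at most
$$2\rho+\sum_k\min(r_k,2\rho)\le2\rho+Z(2\rho)^{1-\beta}.$$
Hence $\overline{\dim}_B\{z_k\}\le\theta$. The chain of inequalities follows from Proposition 2.1.

Since $r_k$ is nonincreasing, $R_k\le Zr_k^{1-\beta}$. Put
$$s_n=\big((1-\beta)V_{n+1}-\log Z\big)^+<V_{n+1}.$$
Then $A(\omega_{n+1},s_n)$ contains every $l\ge\omega_{n+1}$.

Let $F_n$ be the conditional tail probability $P(\omega_{n+1}\ge k\mid\mathcal F_n)$, evaluated at $k=\omega_{n+1}$. For any distribution on $\mathbb N$, the set of $k$ whose tail has mass at most $x$ itself has mass at most $x$. So $P(F_n\le n^{-2})\le n^{-2}$. By Borel–Cantelli, almost surely for all large $n$,
$$G(S_n+s_n)\le G(S_n)+2\log n\le(\overline\delta+o(1))S_n.$$
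Divide by $S_n+s_n$ and pass to a subsequence along which $V_{n+1}/S_n\to\kappa$. This gives $\dim_H\mu\le\overline\delta/(1+(1-\beta)\kappa)$. Let $\beta$ decrease to $\theta$.

**Part 2.** By (6) and Lemma 3.1, $\limsup V_{n+g}/S_n=\infty$. If $\kappa$ were finite, we would have $\limsup S_{n+g}/S_n\le(1+\kappa)^g$, a contradiction. So $\kappa=\infty$, and Part 1 gives $\dim_H\mu=0$.

**Part 3.** If $\kappa=0$, then $S_{n+1}/S_n\to1$. Since $G$ is monotone, $\dim_H\mu=\underline\delta$ and $\dim_P\mu=\overline\delta$. Conversely, if $\dim_H\mu=\dim_P\mu>0$, then all four dimensions agree, and Part 1 forces $\kappa=0$. ∎

## 6. Proof of Theorem C

### 6.1 Blocks of digits

Let $x_j$ be integers with $x_j\ge j^2$ and $x_{j+1}\ge x_j+2$. Let $b_j\in[0,\theta]$. Put
$$y_j=\max(j,\lfloor\alpha b_jx_j\rfloor)\le x_j,\qquad\Lambda_j=\{2^{x_j},\dots,2^{x_j}+2^{y_j}-1\},\qquad\bar v_j=\alpha x_j\log2.$$
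The blocks $\Lambda_j$ are disjoint. As $j\to\infty$, uniformly for $k,l\in[2^{x_j-1},2^{x_j+2}]$, regularity gives
$$v_k=(1+o(1))\bar v_j,\qquad|z_k-z_l|=|k-l|\,e^{-(1+o(1))\bar v_j},\qquad\log|\Lambda_j|=(b_j+o(1))\bar v_j. \tag{11}$$
For $k\in\Lambda_j$ and $0\le s\le v_k$, define
$$\tilde f_k(s)=-\log\frac{|A(k,s)\cap\Lambda_j|}{|\Lambda_j|},\qquad f_k(s)=\big(s-(1-b_j)v_k\big)^+.$$
Note that $f_k(s)\le b_js$.

**Lemma 6.1.** *Let $\varepsilon\in(0,1)$. For all large $j$, all $k\in\Lambda_j$ and all $s\in[0,v_k]$:*

*(a) $|\tilde f_k(s)-f_k(s)|\le\varepsilon s$;*

*(b) if $f_k(s)>\varepsilon s$, then $A(k,s)$ meets no block other than $\Lambda_j$.*

*Proof.* If $s<\min_{l\in\Lambda_j}v_l$, the condition $v_l>s$ holds throughout $\Lambda_j$. Then (11) gives
$$\log|A(k,s)\cap\Lambda_j|=\min(b_j\bar v_j,\ \bar v_j-s)+o(\bar v_j).$$
For the remaining $s\le v_k$ we have $s=(1+o(1))\bar v_j$, and both sides are $o(\bar v_j)$. Thus $\tilde f_k(s)=f_k(s)+o(\bar v_j)$, uniformly in $k$ and $s$.

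This proves (a) for $s\ge(1-\theta)\bar v_j/2$. For smaller $s$ and large $j$, (11) gives $\Lambda_j\subset A(k,s)$, and $\tilde f_k(s)=f_k(s)=0$.

For (b), every other block lies outside $[2^{x_j-1},2^{x_j+2})$. The sequence $z_l$ is monotone and $2^{x_j}=e^{\theta\bar v_j}$. So (11) shows that, for $l$ in another block,
$$|z_l-z_k|\ge e^{-(1-\theta+o(1))\bar v_j}.$$
On the other hand, $f_k(s)>\varepsilon s$ implies $s>(1-\theta)v_k/(1-\varepsilon)$. For large $j$ this gives $e^{-s}<|z_l-z_k|$. ∎

### 6.2 Markov measures

Take $b_j=b$ for all $j$. Choose $\kappa_0\in[0,\infty]$ with
$$a=\frac b{1+(1-b)\kappa_0},$$
taking $\kappa_0=0$ if $a=b$. Choose $x_j$ and a probability vector $(\nu_j)$ as follows.

| Case | $x_j$ | $\nu_j$ |
|---|---|---|
| $\kappa_0=0$ | $j^2$ | $1/(j(j+1))$ |
| $0<\kappa_0<\infty$ | $j^2+\lfloor(1+\kappa_0)^j\rfloor$ | $\kappa_0(1+\kappa_0)^{-j}$ |
| $\kappa_0=\infty$ | $2^{j^2}$ | $2^{-j}$ |

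In each case,
$$\frac{x_{j+1}}{x_1+\dots+x_j}\to\kappa_0,\qquad\sum_j\nu_jy_j=\infty. \tag{12}$$
The divergence follows from $y_j\ge j$ in the first case, and from $b>0$ in the other two.

Let $(J_n)$ be the stationary Markov chain on $\mathbb N$ with transition probabilities
$$q(j,j+1)=\nu_{j+1}/\nu_j,\qquad q(j,1)=1-\nu_{j+1}/\nu_j.$$
Its stationary law is $\nu$. Given $(J_n)$, choose the digits $\omega_n$ independently and uniformly in $\Lambda_{J_n}$.

Since the blocks are disjoint, $(\omega_n)$ is a stationary, irreducible, aperiodic Markov chain on $\bigcup\Lambda_j$. So its law $P$ is mixing. Its entropy is at least $\sum\nu_j\log|\Lambda_j|=\infty$, so (1) holds. If $a<b$, then $q(j,1)$ is a positive constant, which gives Doeblin's condition.

**Computing $G$.** The variables $\xi_n=-\log q(J_n,J_{n+1})$ have mean at most $\log2$. Hence $\xi_1+\dots+\xi_n=O(n)=o(S_n)$ almost surely.

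By (11), for each $\varepsilon>0$ there is $K_\varepsilon$ such that $\big|\log|\Lambda_{J_i}|-bV_i\big|\le\varepsilon V_i+K_\varepsilon$ for all $i$. Therefore
$$G(S_n)=\sum_{i\le n}\log|\Lambda_{J_i}|+O(n)=(b+o(1))S_n.$$

Let $k=\omega_{n+1}$ and $0\le s\le v_k$. Then
$$G(S_n+s)-G(S_n)=-\log\sum_iq(J_n,i)\frac{|A(k,s)\cap\Lambda_i|}{|\Lambda_i|}.$$
This quantity lies between $0$ and $\xi_n+\tilde f_k(s)$. It is at least $\tilde f_k(s)$ if $A(k,s)$ meets only one block. By Lemma 6.1, it differs from $f_k(s)$ by at most $\varepsilon s+\xi_n+K'_\varepsilon$. The constant $K'_\varepsilon$ accounts for the finitely many blocks to which the lemma does not apply. So, with $t=S_n+s$,
$$\frac{G(t)}t=\frac{bS_n+\big(s-(1-b)V_{n+1}\big)^+}{S_n+s}+o(1).$$
Over $0\le s\le V_{n+1}$, the fraction has maximum $b$, attained at $s=0$. Its minimum is attained at $s=(1-b)V_{n+1}$. Proposition 2.1 gives
$$\dim_P\mu=b,\qquad\dim_H\mu=\frac b{1+(1-b)\kappa}.$$

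**Proof that $\kappa=\kappa_0$.** By (11) and $n=o(S_n)$, we have $S_n\sim\sum_{i\le n}\bar v_{J_i}$. Since $1+\kappa=\limsup S_{n+1}/S_n$, it follows that
$$\kappa=\limsup_n\frac{x_{J_{n+1}}}{x_{J_1}+\dots+x_{J_n}}.$$
From its first visit to $1$ onwards, $(J_n)$ is a concatenation of runs $1,2,\dots,H_i$. The lengths $H_i$ are i.i.d., and $H_i\ge j$ with probability $\nu_j/\nu_1$.

If $J_{n+1}=j+1$ within a run, the denominator above is at least $x_1+\dots+x_j$. The denominator also tends to infinity, so bounded values of $J_{n+1}$ contribute nothing to the upper limit. By (12), $\kappa\le\kappa_0$.

The run weights $M_i=x_1+\dots+x_{H_i}$ have mean $\sum x_j\nu_j/\nu_1=\infty$. Apply (6) and Lemma 3.1 to the i.i.d. sequence $(H_i)$, with both $v$ and $L$ equal to the run weight. This gives
$$\limsup_i\frac{M_i}{M_1+\dots+M_{i-1}}=\infty.$$
Along a subsequence realizing this limit, $H_i\to\infty$, and everything before run $i$ has total weight $o(M_i)$. If run $i$ ends at time $n+1$, then along this subsequence
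$$\frac{x_{J_{n+1}}}{x_{J_1}+\dots+x_{J_{n+1}}}=\frac{x_{H_i}}{(1+o(1))M_i}\to\frac{\kappa_0}{1+\kappa_0}.$$
The limit is read as $1$ if $\kappa_0=\infty$. Hence $\kappa\ge\kappa_0$. This proves Part 1.

### 6.3 Bernoulli measures

Take $x_j=j^2$ and $\nu_j=1/(j(j+1))$. Let $b_j=a$ for odd $j$ and $b_j=b$ for even $j$. Let $P$ be the Bernoulli measure with
$$p_k=\frac12\Big(2^{-k}+\sum_j\frac{\nu_j}{|\Lambda_j|}\mathbf 1_{\Lambda_j}(k)\Big).$$
For large $j$ and $k\in\Lambda_j$,
$$\frac{\nu_j}{2|\Lambda_j|}\le p_k\le\frac{\nu_j}{|\Lambda_j|},\qquad U_k=(b_j+o(1))v_k. \tag{13}$$
Since $y_j\ge j$, the entropy is infinite.

Outside the blocks, $p_k=2^{-k-1}$ and $U_k+v_k=O(k)$. So those digits contribute a finite amount to $\mathbb Eu(v)$ and to every series in Theorem A. We may ignore them.

If $\gamma>b$, Lemma 6.1(a) gives, for large $j$ and $k\in\Lambda_j$,
$$h_k(s)\le\log(2/\nu_j)+\tilde f_k(s)\le\log(2/\nu_j)+\gamma s.$$
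Thus $W^+_\gamma$ is integrable, and $\dim_P\mu\le b$. If $\gamma<a$, then $(\gamma v-U)^+$ vanishes on all but finitely many blocks. So $\underline\delta\ge a$.

By (6), (11) and (13), $\sum_j\nu_ju(\bar v_j)=\infty$. Consecutive terms of this series are comparable, so it diverges over the even $j$ and over the odd $j$ separately.

If $\gamma<b$, then $(U-\gamma v)^+$ is at least a positive multiple of $\bar v_j$ on all large even blocks. So it is not in $\mathcal L$, and $\overline\delta\ge b$. If $\gamma>a$, the odd blocks show in the same way that $(\gamma v-U)^+\notin\mathcal L$. So $\underline\delta\le a$. Since $\overline\delta\le\dim_P\mu$, Part 2 follows. ∎

### 6.4 Sharpness

Taking $b=\theta$ in Section 6.2 shows that, for regular maps, the bound $\dim_H\mu\le\overline\delta/(1+(1-\theta)\kappa)$ is attained for every $\kappa\in[0,\infty]$.

The direction of time in (M) is essential. For $0<a<b$, the chain of Section 6.2 is exponentially $\varphi$-mixing and has Hausdorff dimension $a$. Its time reversal has the same weights $p_k$ and satisfies (M), so it has Hausdorff dimension $0$. This cannot happen when the Lyapunov exponent is finite and the branches are linear, since $h_\mu/\lambda_\mu$ is then unchanged by time reversal.
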